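\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\NN}{\mathbb N}
\newcommand{\e}{\varepsilon}
\newcommand{\ba}{\mathbf a}
\newcommand{\bY}{\mathbf Y}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\DeclareMathOperator{\Op}{Op}
\allowdisplaybreaks

\begin{document}
\title[Exponentially accurate spectral asymptotics]{Exponentially accurate spectral asymptotics for a two-dimensional magnetic Schr\"odinger operator}
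\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a semiclassical Schr\"odinger operator with a positive magnetic field in dimension two. Helffer--Kordyukov and Raymond--V\~u Ng\d{o}c described its eigenvalues of size $\cO(h)$, modulo $\cO(h^\infty)$, by one-dimensional effective Hamiltonians. We prove such a reduction with a remainder whose dependence on the order of approximation is explicit. The error is $\cO(e^{-c/h})$ if the field is analytic near the wells, and $\cO(\exp(-ch^{-1/(2s-1)}))$ if it is of Gevrey class $s$ there. Elsewhere the field need only be continuous. For a non-degenerate analytic well we deduce a Bohr--Sommerfeld rule with error $\cO(e^{-c/h})$, valid from the ground state up to any energy below the next critical value. The expansions of the low-lying eigenvalues are Gevrey series of order one, and this is optimal.
\end{abstract}
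\maketitle

\section{Introduction and main results}

Let $M$ be an oriented surface with a continuous Riemannian metric $g$, and let $\mathbf A$ be a real $C^1$ one-form on $M$. For $h>0$, we denote by
\[
H^h=(ih\,d+\mathbf A)^*(ih\,d+\mathbf A)
\]
the self-adjoint operator in $L^2(M)$ obtained by closing the quadratic form $\|(ih\,d+\mathbf A)u\|^2$, $u\in C^1_c(M)$. The main examples are the Euclidean plane and the Dirichlet problem on a compact surface with boundary. Write $\mathbf B=d\mathbf A=b\,dx_g$, where $dx_g$ is the area form, and put
\[
b_0=\inf_M b,\qquad K_t=\{x\in M: b(x)\le t\}.
\]
Throughout the paper, $E$ is a fixed number such that:
\begin{itemize}
\item $0<b_0<E$;
\item $K_t$ is compact for some $t>E$.
\end{itemize}
Let $n_0$ be the largest integer with $(2n_0+1)b_0\le E$. For a semibounded self-adjoint operator $P$, let $\lambda_0(P)\le\lambda_1(P)\le\dots$ be its min-max values. Below the essential spectrum, these are the eigenvalues repeated according to multiplicity.

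Suppose for a moment that the data are smooth and that $b$ has a unique minimum $x_0$, which is non-degenerate. The low-lying eigenvalues were then studied in \cite{HM,HK1}, and by \cite{HK1}
\begin{equation}\label{e:two-terms}
\lambda_j(H^h)=hb_0+\frac{h^2}{b_0}\Big(2j\sqrt{\det Q}+\tfrac12(\operatorname{Tr}Q^{1/2})^2\Big)+o(h^2),\qquad Q=\tfrac12\operatorname{Hess}b(x_0).
\end{equation}
In the plane, the main theorem of Helffer and Kordyukov \cite[Theorem 1.2]{HK} characterizes the spectrum in a small window $[hb_0,h(b_0+\gamma_0))$, modulo $\cO(h^\infty)$, by an effective operator on the line which depends on the spectral parameter. They also obtain complete expansions
\begin{equation}\label{e:alpha}
\lambda_j(H^h)\sim h\sum_{\ell\ge0}\alpha_{j,\ell}h^\ell .
\end{equation}
Raymond and V\~u Ng\d{o}c \cite{RV} proved \eqref{e:alpha} as well, together with the following stronger reduction, which needs no assumption on the minimum.

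\begin{thm}[\cite{RV}]\label{t:RV}
Let $M$ be the Euclidean plane, and let $\mathbf A$ be smooth with symbol type bounds at infinity. Denote by $\hat b$ the function $b$ written in Darboux coordinates for $\mathbf B$. There are $h$-pseudodifferential operators $P_n$ on $\RR$, with principal symbols $(2n+1)\hat b$, such that the eigenvalues of $h^{-1}H^h$ and of $\bigoplus_nP_n$ below $E$ agree modulo $\cO(h^\infty)$.
\end{thm}

Our purpose is to go beyond the accuracy $\cO(h^\infty)$. For this we need to know how the remainder depends on the order of approximation.

We identify $\RR^2$ with $\CC$ by $z=(x_1+ix_2)/\sqrt2$, always with the measure $dx_1dx_2$. We write $\partial=\partial_z$, $\bar\partial=\partial_{\bar z}$ and $\partial^\alpha=\partial^{\alpha_1}\bar\partial^{\alpha_2}$. Put $\mathbf A_0=\frac12(x_1dx_2-x_2dx_1)$. A \emph{Darboux chart} is a diffeomorphism $\phi$ from a neighborhood of $K_E$ onto an open subset of $\RR^2$ such that $\phi_*g$ is $C^\infty$ and $\phi_*\mathbf A-\mathbf A_0$ is exact. Such charts are constructed in Section~\ref{s:prelim}. Given one, we fix an open set $\Omega\supset\phi(K_E)$, relatively compact in the image of $\phi$, and put $\hat b=b\circ\phi^{-1}$. The regularity of the data is measured by the smallest numbers $\Lambda_k\ge1$ such that the coefficients of $\phi_*g$ satisfy
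\[
\sup_\Omega|\partial^\alpha g_{ij}|\le\alpha!\,\Lambda_k^{|\alpha|},\qquad 1\le|\alpha|\le k .
\]

Let $\cF\subset L^2(\RR^2)$ be the subspace of functions $F(z)e^{-|z|^2/2h}$ with $F$ entire, and let $\Pi$ be the orthogonal projection onto $\cF$. For a bounded function $q$, the Toeplitz operator $\Op(q)$ acts in $\cF$ by $f\mapsto\Pi(qf)$. The Bargmann transform identifies it with the anti-Wick quantization of $q$ in $L^2(\RR)$.

\begin{thm}\label{t:main}
Fix a Darboux chart and numbers $E_2\ge E_1>E$. There exist $C>0$ and real functions $p_{n,k}\in C^\infty(\Omega)$, $0\le n\le n_0$, $k\in\NN$, with
\begin{equation}\label{e:pnk}
p_{n,0}=(2n+1)\hat b,\qquad |\partial^\alpha p_{n,k}|\le C\,(C\Lambda_{2k+|\alpha|})^{2k+|\alpha|}\,\alpha!\,k!\,,
\end{equation}
such that the following holds. Let $h>0$ and $N\ge1$ satisfy $ChN\Lambda_{2N+1}^2\le1$. Let $p_n^N$ be any measurable function which equals $\sum_{k<N}h^kp_{n,k}$ on $\Omega$ and takes values in $[E_1,E_2]$ outside $\Omega$, and put
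\[
\mu_j^N=\lambda_j\Big(\bigoplus_{n=0}^{n_0}\Op(p_n^N)\Big).
\]
Then, for every $j$ such that $\lambda_j(H^h)\le hE$ or $\mu_j^N\le E$,
\begin{equation}\label{e:main}
|\lambda_j(H^h)-h\mu_j^N|\le h\big(ChN\Lambda_{2N+1}^2\big)^N .
\end{equation}
Moreover, given a neighborhood $U$ of $K_E$, one can choose $C$ so that every normalized eigenfunction $u$ of $H^h$ with eigenvalue at most $hE$ satisfies
\begin{equation}\label{e:loc}
\|u\|_{L^2(M\setminus U)}\le\big(ChN\Lambda_{2N+1}^2\big)^N .
\end{equation}
\end{thm}

\begin{rem}
For fixed $N$ and a smooth extension, $\Op(p_n^N)$ is an $h$-pseudodifferential operator, and the error in \eqref{e:main} is $\cO(h^{N+1})$. Thus, for $C^\infty$ data, we recover the reduction to all orders of \cite{HK,RV}. The new feature is that $N$ may grow as $h\to0$.
\end{rem}

Let $G^s$, $s\ge1$, denote the Gevrey class of order $s$, so that $G^1$ is the class of real analytic functions.

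\begin{cor}\label{c:gevrey}
Let $M$ be the Euclidean plane, and let $b$ be of class $G^s$ near $K_E$. For a suitable Darboux chart, a small $c_0>0$ and $N=\lfloor c_0h^{-1/(2s-1)}\rfloor$, the errors in \eqref{e:main} and \eqref{e:loc} are
\[
\cO\big(\exp(-ch^{-1/(2s-1)})\big)
\]
with some $c>0$. In particular, they are $\cO(e^{-c/h})$ if $b$ is analytic near $K_E$.
\end{cor}

Here there may be several wells, and they may be degenerate. For a single non-degenerate well we can diagonalize the effective operators with the same accuracy. Put
\[
I(t)=\frac1{2\pi}\int_{K_t}\mathbf B .
\]

\begin{thm}\label{t:BS}
Assume that $g$ and $b$ are analytic near $K_E$, and that the only critical point of $b$ in $K_E$ is a non-degenerate minimum. Let $\Phi$ be the inverse function of $I$. There exist $I_0>I(E)$, $C>0$ and functions $f_{n,k}$, holomorphic in a fixed complex neighborhood of $[0,I_0]$ and real on $[0,I_0]$, with
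\[
f_{n,0}=(2n+1)\Phi,\qquad |f_{n,k}|\le C^{k+1}k!\,,
\]
such that the following holds for $h>0$, $N\ge 1$, $ChN\le1$. Let $\tilde\mu_0\le\tilde\mu_1\le\dots$ be the numbers
\[
\sum_{k<N}h^kf_{n,k}\big(h(m+\tfrac12)\big),\qquad 0\le n\le n_0,\quad m\in\NN,\quad h(m+\tfrac12)\le I_0,
\]
arranged in increasing order and followed by $+\infty$. Then
\[
|\lambda_j(H^h)-h\tilde\mu_j|\le h\,(ChN)^N
\]
whenever $\lambda_j(H^h)\le hE$ or $\tilde\mu_j\le E$. For $N=\lfloor1/(eCh)\rfloor$ the error is $\cO(e^{-c/h})$.
\end{thm}

\begin{cor}\label{c:low}
Assume that $b$ attains the value $b_0$ at a single point, that this minimum is non-degenerate, and that $g$ and $b$ are analytic near it. There is $C>0$ such that $|\alpha_{j,\ell}|\le C^{\ell}(\ell+j)^\ell$ for all $j\ge0$, $\ell\ge1$, and
\begin{equation}\label{e:low}
\Big|\lambda_j(H^h)-h\sum_{\ell<N}\alpha_{j,\ell}h^\ell\Big|\le h\big(Ch(N+j)\big)^N
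\end{equation}
whenever $N\ge 1$ and $Ch(N+j)\le1$. On the other hand, there is such a field on a Euclidean disc for which $|\alpha_{0,\ell}|\ge\ell!$ for all $\ell$.
\end{cor}

So the series \eqref{e:alpha}, truncated at an order proportional to $1/h$, gives $\lambda_j(H^h)$ modulo $\cO(e^{-c/h})$, uniformly for $j\le c/h$. The example shows that the growth in $N$ in \eqref{e:low} cannot be improved, apart from the value of $C$.

Let us compare these results with earlier work. The later reductions \cite{Mo,BFRV} belong to the $C^\infty$ theory. The WKB constructions of \cite{BR} concern analytic wells, but are carried to a fixed, arbitrary order. Guedes Bonthonneau, Raymond and V\~u Ng\d{o}c \cite{GRV} proved decay at the rate $e^{-c/h}$ for eigenfunctions with eigenvalue $hb_0+\cO(h^2)$. They assume that $b$ and $\int_0^{x_1}\partial_{x_2}b$ have bounded holomorphic extensions to a strip around $\RR^2$, and they mention, without pursuing it, the problem of an analytic normal form with an exponentially small remainder. Estimate \eqref{e:loc} requires only local analyticity and covers all energies up to $hE$, but it does not contain their weighted estimate near the minimum or at infinity. Fournais, Guedes Bonthonneau, Morin and Raymond \cite{FGMR} computed the exponentially small \emph{difference} of the first two eigenvalues for a class of symmetric double wells. To our knowledge, the eigenvalues themselves had not been determined with exponential accuracy for general wells.

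For operators with one degree of freedom, analytic normal forms and exponentially accurate Bohr--Sommerfeld rules are known under various hypotheses, see \cite[Appendix b]{HS} and \cite{HZ,Du,DL,Re}. So is the exponential decay of eigenfunctions of analytic Toeplitz operators \cite{De}. The one-dimensional statements in Subsections \ref{s:decay}, \ref{s:radial} and \ref{s:BSproof} are variants of these results. We prove them because our symbols are regular only locally and because we need uniformity in $N$.

The proof starts, as in \cite{HK}, from coordinates in which $\mathbf B$ is constant, and it uses a Grushin problem for a harmonic oscillator. We construct an operator which almost intertwines $H^h$ with an effective Hamiltonian. This idea comes from adiabatic theory \cite{PST}, where exponential accuracy by optimal truncation is classical \cite{Ne}. The formal series are estimated in a truncated norm modeled on that of Boutet de Monvel and Kr\'ee \cite{BK}. They are then realized by operators which act pointwise on the Landau levels, a representation related to those of \cite{Fe,Ch}. In it, the remainders are given by Taylor's formula, so that no Fourier integral operator or contour deformation is needed.

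Section~\ref{s:prelim} provides the Darboux charts. Section~\ref{s:normal} sets up the symbolic calculus, and the effective symbols are constructed in Section~\ref{s:Grushin}. In Section~\ref{s:eigen} we justify the expansions and prove decay estimates. Theorem~\ref{t:main} is proved in Section~\ref{s:quasi}, and Theorem~\ref{t:BS} and its corollary in Section~\ref{s:BS}. Section~\ref{s:concl} lists what remains open.

\section{Preliminaries on the operator and on Darboux charts}\label{s:prelim}

Away from $K_E$ we shall only use the well-known inequality
\begin{equation}\label{e:lower}
(H^hu,u)\ge h\int_Mb|u|^2dx_g .
\end{equation}
It follows by integrating $|\omega|^2dx_g\ge i\omega\wedge\bar\omega$, where $\omega=(ih\,d+\mathbf A)u$.

\begin{lemma}\label{l:chart}
Let $M=\RR^2$. If $g$ and $b$ are of class $C^\infty$, or $G^s$, near $K_E$, then there is a Darboux chart of the same class.
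\end{lemma}

\begin{proof}
Write $\mathbf B=\beta\,dx_1\wedge dx_2$. Let $K'$ be a compact neighborhood of $K_E$, with smooth boundary, near which $\beta$ has the given regularity. Choose a smooth $\tilde\beta>0$ on $\RR^2$ which equals $\beta$ near $K'$ and has the same integral as $\beta$ over each bounded component of $\RR^2\setminus K'$. Put
\[
\phi_0(x)=\Big(\int_0^{x_1}\tilde\beta(t,x_2)\,dt,\ x_2\Big).
\]
In the interior of $K'$ the form $\phi_0^*\mathbf A_0-\mathbf A$ is closed, and its periods vanish by Stokes' formula. This settles the smooth case.

In the Gevrey case, take a closed disc $D$ containing $K'$ in its interior, solve $\Delta u=\tilde\beta$ near $D$, and put $\mathbf A_1=-\partial_{x_2}u\,dx_1+\partial_{x_1}u\,dx_2$. By elliptic regularity, $\mathbf A_1$ is $G^s$ near $K'$. We have $\phi_0^*\mathbf A_0=\mathbf A_1+dS_0$ on $D$. Approximate $\phi_0,S_0$ in $C^3(D)$ by polynomials $\phi_1,S_1$. Then $\phi_1$ is an embedding of $D$, and the form $\eta=\phi_1^*\mathbf A_0-\mathbf A_1-dS_1$ is small in $C^2$ and is $G^s$ near $K'$. Following Moser, define $X_t$ by $\iota_{X_t}d(\mathbf A_1+t\eta)=-\eta$. For $0\le t\le1$, the flow $\kappa_t$ of $X_t$ maps a neighborhood of $K_E$ into $K'$ and is of class $G^s$ \cite{Ko}. By Cartan's formula, $\frac d{dt}\kappa_t^*(\mathbf A_1+t\eta)$ is exact. Hence $\phi=\phi_1\circ\kappa_1$ is a Darboux chart.
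\end{proof}

In a $G^s$ chart we have $\Lambda_k\le Ck^{s-1}$, so that $hN\Lambda_{2N+1}^2\le ChN^{2s-1}$. Corollary~\ref{c:gevrey} is therefore a consequence of Theorem~\ref{t:main}.

\begin{lemma}\label{l:action}
Under the assumptions of Theorem~\ref{t:BS}, there is an analytic Darboux chart onto a disc centered at $0$ in which $\hat b=\Phi(|z|^2)$. The function $\Phi$ is analytic, including at $0$, and $\Phi'>0$.
\end{lemma}

\begin{proof}
For $t$ slightly larger than $E$, the set $D=\{b<t\}$ is a disc on which $b$ has a single critical point $x_0$. By Vey's Morse lemma \cite{Ve}, there are analytic coordinates near $x_0$ in which $\mathbf B=dx_1\wedge dx_2$ and $b$ is an analytic function of $x_1^2+x_2^2$. Hence $I$ is analytic on $[b_0,t)$ with $I'>0$. The Hamiltonian flow of the action $I\circ b$ with respect to $\mathbf B$ is an analytic circle action on $D$.

Average $g$ over this action. By uniformization, the averaged metric has a global oriented conformal coordinate $\zeta$, mapping $D$ onto the unit disc or onto $\CC$, with $\zeta(x_0)=0$. It is analytic by elliptic regularity. The circle acts by conformal automorphisms fixing $0$, that is, by rotations. So $b$ is radial and $\mathbf B=\beta(|\zeta|^2)\,i\,d\zeta\wedge d\bar\zeta$, with $\beta$ positive and analytic. The coordinate
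\[
z=\zeta\Big(|\zeta|^{-2}\int_0^{|\zeta|^2}\beta\Big)^{1/2}
\]
satisfies $\mathbf B=i\,dz\wedge d\bar z$ and $|z|^2=I\circ b$. It is a Darboux chart because $D$ is simply connected.
\end{proof}

\section{Towards a normal form}\label{s:normal}

From now on $\e=h^{1/2}$. We identify $\phi^{-1}(\Omega)$ with $\Omega$ and write $b$ for $\hat b$. The constants $C$ and $c$ may change from line to line. They never depend on $h$, on the point of $\Omega$, or on the order of an expansion.

\subsection{The operator in a Darboux chart}
Put
\[
a=\e\bar\partial+\frac z{2\e},\quad a^*=-\e\partial+\frac{\bar z}{2\e},\qquad Y_1=\frac{i(a-a^*)}{\sqrt2},\quad Y_2=\frac{a+a^*}{\sqrt2}.
\]
Then $[a,a^*]=1$, $\ker a=\cF$ and $(ih\,d+\mathbf A_0)u=\e\sum_jY_ju\,dx_j$. The operators $S_k=(k!)^{-1/2}a^{*k}:\cF\to L^2(\RR^2)$ are isometries, and $L^2(\RR^2)$ is the orthogonal sum of their ranges, the Landau levels.

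In the chart, $\det g=b^{-2}$. A gauge transformation followed by multiplication by $b^{-1/2}$ identifies $L^2(\Omega,dx_g)\subset L^2(M)$ with $L^2(\Omega)\subset L^2(\RR^2)$. On $\Omega$, the operator $T=h^{-1}H^h$ becomes
\begin{equation}\label{e:T}
T=\sum_{i,j}b^{1/2}Y_i\,b^{-1}g^{ij}\,Y_jb^{1/2}=\sum_{|J|\le2}\e^{2-|J|}c_JY_J .
\end{equation}
Here $Y_J$ runs over the products of at most two factors $Y_1,Y_2$, and $c_{ij}=g^{ij}$. Each $c_J$ is a sum of products of derivatives of analytic functions of the matrix $g$, with $2-|J|$ derivatives in total. It follows that
\begin{equation}\label{e:cJ}
|\partial^\alpha c_J|\le C\,\alpha!\,(C\Lambda_d)^d,\qquad d=|\alpha|+2-|J| .
\end{equation}
Indeed, at a given point we may replace $g$ by its Taylor polynomial of degree $d$. On a complex polydisc of radius $c/\Lambda_d$ this polynomial stays close to its value at the center, and Cauchy's inequalities give \eqref{e:cJ}.

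\subsection{Operators acting on the Landau levels}
Let $\cK\subset L^2(\CC_y)$ be the closed span of the orthonormal functions
\[
e_k(y)=(2\pi k!)^{-1/2}\bar y^ke^{-|y|^2/2},
\]
and let $\cS\subset\cK$ consist of the vectors with rapidly decreasing coefficients. Let $\ba^*$ be multiplication by $\bar y$ in $\cK$, so that $\ba^*e_k=\sqrt{k+1}\,e_{k+1}$, and let $\ba$ be its adjoint. Define $\bY_j$ from $\ba$ as $Y_j$ was defined from $a$. For $v\in\cS$, the orthogonal projection of $y^k\bar y^lv$ onto $\cK$ is $\ba^k\ba^{*l}v$, and $\||y|^kv\|=\|\ba^{*k}v\|$. We put
\[
\|v\|_*=\|(1+|y|^2)v\|_{L^2}.
\]
On $\cK$ this norm is equivalent to $\|(1+\ba^*\ba)v\|$.

For a function $v(z,y)$ and $f\in L^2(\RR^2)$, define
\begin{equation}\label{e:W}
W[v]f(z)=\frac1{\sqrt{2\pi h}}\int\mathcal U_zf(y)\,v(z,y)\,dy,\qquad \mathcal U_zf(y)=\e\,e^{(\bar zy-z\bar y)/2\e}f(z-\e y).
\end{equation}
Since $(1+|y|^2)^{-2}$ is integrable, the Cauchy--Schwarz inequality gives
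\begin{equation}\label{e:Wbound}
\|W[v]\|_{L^2\to L^2}\le C\sup_z\|v(z,\cdot)\|_* .
\end{equation}

Unless otherwise stated, we restrict $W[v]$ to $\cF$. The operator $\mathcal U_z$ is unitary and maps $\cF$ onto the complex conjugate of $\cK$. For $f=Fe^{-|z|^2/2h}\in\cF$,
\[
\mathcal U_zf(y)=\e\,e^{-|y|^2/2}e^{-|z|^2/2h}e^{\bar zy/\e}F(z-\e y)=\e\,e^{-|y|^2/2}\sum_k\frac{y^k}{k!}\,a^{*k}f(z).
\]
Consequently, $W[v]$ depends only on the projection of $v(z,\cdot)$ onto $\cK$. If $v=\sum_kv^{(k)}(z)e_k$ has values in $\cS$ and $q$ is bounded, then
\begin{equation}\label{e:WOp}
W[v]=\sum_kv^{(k)}S_k,\qquad W[v]\Op(q)=W[q(z-\e y)\,v].
\end{equation}
For smooth $v$, the first formula yields
\[
aW[v]=W[(\ba+\e\bar\partial)v],\qquad a^*W[v]=W[(\ba^*-\e\partial)v].
\]
Making these substitutions in \eqref{e:T}, we get on $\Omega$
\begin{equation}\label{e:TW}
TW[v]=W[\widetilde Tv],\qquad \widetilde T=T_0+\e T_1+\e^2T_2 .
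\end{equation}
Here $T_i$ is independent of $\e$, of order at most $i$ in $\partial,\bar\partial$ and of degree at most $2-i$ in $\ba,\ba^*$. In particular, $T_0(z)=\sum g^{ij}(z)\bY_i\bY_j$.

Identify $\cK$ with $L^2(\RR_t)$ so that $\bY_1=t$ and $\bY_2=-i\partial_t$. The oscillator $T_0(z)$ has the simple eigenvalues $(2n+1)b(z)$, with normalized eigenvectors
\[
\psi_n(z)=(b/g^{22})^{1/4}\,\mathsf h_n\big((b/g^{22})^{1/2}t\big)\exp\big(-ig^{12}t^2/2g^{22}\big),
\]
where $\mathsf h_n$ is the Hermite function. They depend analytically on the matrix $g(z)$. As for \eqref{e:cJ}, we obtain for $n\le n_0$
\begin{equation}\label{e:psi}
\|\partial^\alpha\psi_n\|\le C\,\alpha!\,(C\Lambda_{|\alpha|})^{|\alpha|}.
\end{equation}
Let $V_k(z)$ be the span of $\psi_0(z),\dots,\psi_k(z)$. The operators $\ba,\ba^*$ are linear combinations, with bounded coefficients, of the ladder operators of $T_0(z)$. Therefore
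\begin{equation}\label{e:ladder}
\ba,\ \ba^*:V_k(z)\to V_{k+1}(z)\quad\text{have norm at most }C\sqrt{k+1}.
\end{equation}
The spaces $V_k^0=\operatorname{span}(e_0,\dots,e_k)$ have the same property.

\subsection{Formal symbols}
A \emph{symbol} is a formal series $u=\sum_{m\ge0}\e^mu_m(z)$ with smooth coefficients on $\Omega$. Its values may be scalars, vectors of $\cS$, or polynomials in $\ba,\ba^*$. For vectors, $v^*w$ denotes the scalar product, linear in $w$. We use the anti-Wick product
\[
u\star v=\sum_{k\ge0}\frac{(-h)^k}{k!}\,\partial^ku\,\bar\partial^kv .
\]
It is associative, and $(u\star v)^*=v^*\star u^*$. For a vector symbol $w$ and a scalar symbol $q$, define by expansion in powers of $\e$
\[
Gw=e^{-\e\ba\partial}e^{-\e\ba^*\bar\partial}w,\qquad \tau(q)=e^{-\e\ba\partial}e^{-\e\ba^*\bar\partial}q,\qquad\sigma(q)=e^{\e\ba^*\bar\partial}e^{\e\ba\partial}q .
\]
The map $G$ is invertible. The symbols $\tau(q)$ and $\sigma(q)$ are operator valued, and $\sigma(q)^*=\sigma(\bar q)$.

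\begin{lemma}\label{l:G}
We have $G\ba=(\ba+\e\bar\partial)G$, $G\ba^*=(\ba^*-\e\partial)G$, and
\[
G(w\star q)=\tau(q)\,Gw,\qquad G(\sigma(q)\star w)=q\,Gw,
\]
where the products on the right hand sides are pointwise in $z$.
\end{lemma}

\begin{proof}
The first two identities follow from $[\ba,\ba^*]=1$. In the last two, the coefficient of each power of $\e$ is a bidifferential operator with constant coefficients. So it suffices to take $w=e^{\xi z+\eta\bar z}w_0$, with $w_0$ constant, and $q=e^{\xi'z+\eta'\bar z}$. Put $D(\xi,\eta)=e^{-\e\xi\ba}e^{-\e\eta\ba^*}$. Then
\[
D(\xi',\eta')D(\xi,\eta)=e^{-h\xi\eta'}D(\xi+\xi',\eta+\eta').
\]
Since $w\star q=e^{-h\xi\eta'}qw$, this is the third identity. Since $\sigma(q)\star w=e^{-h\xi'\eta}D(\xi',\eta')^{-1}qw$, the same relation with the two pairs exchanged gives the fourth.
\end{proof}

It follows that
\begin{equation}\label{e:cT}
\widetilde T\,Gw=G(\cT\star w),\qquad\cT=\sum_{|J|\le2}\e^{2-|J|}\sigma(c_J)\bY_J .
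\end{equation}
The first expression in \eqref{e:T} shows that also
\[
\cT=\sum_{i,j}\sigma(b^{1/2})\star\bY_i\,\sigma(b^{-1}g^{ij})\,\bY_j\star\sigma(b^{1/2}).
\]
Hence $\cT^*=\cT$. The leading term of $\cT$ is $T_0$.

\section{The Grushin method with estimates}\label{s:Grushin}

\subsection{A norm on Taylor series}
For a symbol $u$, put $u_{m,\alpha}=\partial^\alpha u_m/\alpha!$ and call $d=m+|\alpha|$ the \emph{degree} of this coefficient. For $z\in\Omega$, an integer $\nu\ge1$ and $\rho>0$, set
\begin{equation}\label{e:norm}
\|u\|_{z,\nu,\rho}=\sum_{d=m+|\alpha|\le\nu}\nu^{-m/2}\rho^d\,e^{-d^2/2\nu}\,|u_{m,\alpha}(z)| .
\end{equation}
Here $|\cdot|$ is a norm on the space of values. When symbols are multiplied, we assume that these norms are submultiplicative.

\begin{lemma}\label{l:norm}
The product $\star$ and the pointwise product both add degrees, and \eqref{e:norm} is submultiplicative for both.
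\end{lemma}

\begin{proof}
It suffices to multiply two monomials in $\e$ and the coordinates centered at $z$, of degrees $d$ and $d'$. The term of index $k$ in their $\star$ product is a monomial of degree $d+d'$. It carries an additional factor $\e^{2k}$ and a numerical factor of modulus at most $(dd')^k/k!$. Now
\[
\sum_k\frac{(dd')^k}{k!\,\nu^k}\,e^{-(d+d')^2/2\nu}=e^{-d^2/2\nu}e^{-d'^2/2\nu}.
\]
The pointwise product is the term $k=0$.
\end{proof}

\begin{defn}
A scalar or vector symbol $u$ is \emph{controlled} if there is $C$ such that, for all $\nu\ge1$,
\[
\sup_\Omega|u_{m,\alpha}|\le C\,(C\Lambda_\nu)^{d}\,\nu^{m/2},\qquad d=m+|\alpha|\le\nu .
\]
\end{defn}

\subsection{The effective symbols}

\begin{prop}\label{p:formal}
Let $n\le n_0$ and $\psi=\psi_n$. There are a unique vector symbol $w$ with $w_0=\psi$ and a unique scalar symbol $p$ with $p_0=(2n+1)b$ such that
\begin{equation}\label{e:system}
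\cT\star w=w\star p,\qquad w^*\star w=1,\qquad\operatorname{Im}(\psi^*w)=0 .
\end{equation}
The symbol $p$ is real and even in $\e$. Both symbols are controlled, and $w_{m,\alpha}(z)\in V_{n+3(m+|\alpha|)}(z)$.
\end{prop}

\begin{proof}
\emph{Existence.} Consider the Grushin operator
\[
\mathcal P(z)=\begin{pmatrix}T_0(z)-p_0(z)&-\psi(z)\\ \psi(z)^*&0\end{pmatrix}.
\]
Since $p_0(z)$ is a simple eigenvalue of the oscillator, $\mathcal P(z)$ is invertible on $\cS\times\CC$, and its inverse is smooth in $z$. The inverse is bounded, uniformly in $z$, from $\cK\times\CC$ to the space normed by $\|\cdot\|_*+|\cdot|$. The symbol $w^*\star w$ is always real, so the last two equations of \eqref{e:system} prescribe the real and imaginary parts of $\psi^*w_m$. Thus \eqref{e:system} expresses $\mathcal P(w_m,p_m)$ in terms of the preceding coefficients, which proves existence and uniqueness.

The symbol $p=w^*\star\cT\star w$ is real. The symbol $\cT$ is unchanged if we replace $\e$ by $-\e$ and conjugate by $(-1)^{\ba^*\ba-n}$. The latter operator fixes $\psi$, so $p$ is even by uniqueness.

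\emph{Estimates.} Fix $z$ and $\nu$. Subtract from each symbol the value of its leading term at $z$:
\[
w=\psi(z)+w',\quad p=p_0(z)+p',\quad \cT=T_0(z)+\cT',\quad\psi=\psi(z)+\psi' .
\]
The primed symbols have no term of degree $0$ at $z$, and \eqref{e:system} reads
\begin{equation}\label{e:fixed}
\mathcal P(z)\binom{w'}{p'}=\binom{-\cT'\star(\psi(z)+w')+w'\star p'}{-\frac12w'^*\star w'-i\operatorname{Im}\big(\psi'^*(\psi(z)+w')\big)} .
\end{equation}
Here $\mathcal P(z)$ has constant coefficients. The terms of degree $d$ on the right involve only the terms of $w',p'$ of degree less than $d$.

We have
\[
\cT_{m,\alpha}=\sum_{2-|J|+k+l=m}\frac{\partial^\alpha\partial^k\bar\partial^lc_J}{\alpha!\,k!\,l!}\,\ba^{*l}\ba^k\bY_J .
\]
If $d=m+|\alpha|\ge1$, this operator raises the index of the spaces $V_i(z)$ by at most $m+2\le3d$. By \eqref{e:fixed} and induction, the coefficients of $w$ of degree $d$ at $z$ belong to $V_{n+3d}(z)$. Moreover, \eqref{e:cJ} and \eqref{e:ladder} give
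\[
\|\cT_{m,\alpha}(z)v\|\le(C\Lambda_\nu)^d\nu^{m/2}\|v\|_*,\qquad v\in V_{n+3\nu}(z),\quad1\le d\le\nu .
\]
Take $\rho=\rho_0/\Lambda_\nu$ with $\rho_0$ small. With this operator norm on the values, $\|\cT'\|_{z,\nu,\rho}\le C\rho_0$. By \eqref{e:psi}, also $\|\psi'\|_{z,\nu,\rho}\le C\rho_0$.

Let $s_d$ be the sum of the norms \eqref{e:norm} of the parts of degree at most $d$ of $w'$ and $p'$, the values of $w'$ being measured by $\|\cdot\|_*$. Then $s_0=0$, and \eqref{e:fixed} and Lemma~\ref{l:norm} give
\[
s_d\le C_1\big(\rho_0(1+s_{d-1})+s_{d-1}^2\big),\qquad1\le d\le\nu,
\]
with $C_1$ independent of $z$, $\nu$ and $\rho_0$. For a small fixed $\rho_0$, induction yields $s_\nu\le2C_1\rho_0\le1$. Since $e^{-d^2/2\nu}\ge e^{-d/2}$ for $d\le\nu$, the symbols $w$ and $p$ are controlled.
\end{proof}

We define $p_{n,k}$ as the coefficient of $h^k$ in $p$. Taking $\nu=d=2k+|\alpha|$ and using $d^k\le e^dk!$, we obtain \eqref{e:pnk}.

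\section{Eigenfunction estimates}\label{s:eigen}

Let $\nu=2N$, $\Lambda=\Lambda_{\nu+1}$ and
\[
\theta=\e\sqrt\nu\,\Lambda .
\]
We assume from now on that $\theta\le\theta_0$, where $\theta_0$ is a small constant which will be decreased finitely many times. We write $A\equiv B$, and call $A-B$ \emph{negligible}, if $\|A-B\|\le(C\theta)^\nu$. This is the size of the errors in Theorem~\ref{t:main}. Powers of $\nu$ can be absorbed in $C^\nu$. The quantity $e^{-c/h}\le(h\nu/c)^{\nu/2}$ is negligible.

For a symbol $u$ we put $u^\nu=\sum_{m<\nu}\e^mu_m$. If $q$ is a controlled scalar symbol, then $q^\nu=q_0+\cO(\theta)$ on $\Omega$. In this case $q^\nu$ also denotes any measurable extension to $\RR^2$ which is bounded by a fixed constant.

\subsection{Justification of the expansions}
A finite family $v=(v_m)_{m<\nu}$ of $\cS$-valued functions on a subset of $\Omega$ is called \emph{admissible} if
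\[
\|v_m(z)\|\le C(C\Lambda\sqrt\nu)^m,\qquad v_m(z)\in V_{n_0+4m}(z),
\]
or if the same holds with $V^0_k$ in place of $V_k(z)$. By \eqref{e:ladder}, such a family satisfies
\begin{equation}\label{e:adm}
\|v^\nu-v_0\|_*\le C\theta,\qquad\big\|(\sqrt\nu+|y|)^{\nu-m}v_m\big\|_*\le C^\nu\Lambda^m\nu^{\nu/2}.
\end{equation}
For fixed $c>0$ we have $\mathbf 1_{\{\e|y|\ge c\}}\le(\e|y|/c)^{\nu-m}$, and hence
\begin{equation}\label{e:tail}
\|\mathbf 1_{\{\e|y|\ge c\}}v^\nu\|_*\le(C\theta)^\nu .
\end{equation}

\begin{lemma}\label{l:real}
Let $q$ be a controlled scalar symbol, and let $v$ be admissible on a fixed set $\omega\Subset\Omega$. Then $\tau(q)v$ is admissible on $\omega$, and
\[
\mathbf 1_\omega W[v^\nu]\Op(q^\nu)\equiv\mathbf 1_\omega W[(\tau(q)v)^\nu].
\]
\end{lemma}

\begin{proof}
Put
\[
Q_i(z,y)=\sum_{m+|\alpha|=i}q_{m,\alpha}(z)(-y)^{\alpha_1}(-\bar y)^{\alpha_2}.
\]
The coefficient $\tau_i$ of $\e^i$ in $\tau(q)$ is multiplication by $Q_i$ followed by projection onto $\cK$. By \eqref{e:ladder}, for $i\le\nu$ and $k\le n_0+4\nu$,
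\begin{equation}\label{e:taui}
\tau_i:V_k\to V_{k+i}\quad\text{has norm at most }C(C\Lambda\sqrt\nu)^i,
\end{equation}
for either family of spaces. So $\tau(q)v$ is admissible.

Put $X=\e\Lambda(\sqrt\nu+|y|)$, so that $|\e^iQ_i|\le C(CX)^i$. We claim that
\begin{equation}\label{e:taylor}
\Big|q^\nu(z-\e y)-\sum_{i<r}\e^iQ_i(z,y)\Big|\le(CX)^r,\qquad z\in\omega,\quad y\in\CC,\quad1\le r\le\nu .
\end{equation}
If $\e|y|<\operatorname{dist}(\omega,\partial\Omega)$, we apply Taylor's formula with remainder of order $r-m$ to each $q_m$ with $m<r$. The terms with $r\le m<\nu$ add up to at most $(C\theta)^r\le(CX)^r$. If $\e|y|\ge\operatorname{dist}(\omega,\partial\Omega)$, then $X\ge c$, and each term on the left of \eqref{e:taylor} is separately bounded by $(CX)^r$. This proves the claim.

Multiply \eqref{e:taylor}, with $r=\nu-m$, by $\e^mv_m$ and sum over $m$. By \eqref{e:adm},
\[
\Big\|q^\nu(z-\e y)v^\nu-\sum_{i+m<\nu}\e^{i+m}Q_iv_m\Big\|_*\le(C\theta)^\nu .
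\]
The lemma now follows from \eqref{e:WOp} and \eqref{e:Wbound}.
\end{proof}

\subsection{Decay for the effective operators}\label{s:decay}

\begin{prop}\label{p:decay}
Let $q$ be a real controlled symbol, with $q^\nu\ge E_1$ outside $\Omega$. Let $E'<E_1$, and let $\Omega_0\Subset\Omega$ be an open set with $\inf_{\Omega\setminus\Omega_0}q_0>E'$. Then the spectral subspace $\cE$ of $P=\Op(q^\nu)$ associated with $(-\infty,E']$ is finite dimensional, and
\[
\mathbf 1_{\RR^2\setminus\Omega_0}\big|_{\cE}\equiv0 .
\]
\end{prop}

\begin{proof}
Choose $c>0$ such that $E_1\ge E'+2c$ and $q_0\ge E'+2c$ on $\Omega\setminus\Omega_0$. Then $\tilde q=\max(q^\nu,E'+c)$ equals $q^\nu$ outside $\Omega_0$. The kernel of $\Pi$ has modulus
\begin{equation}\label{e:kernel}
(2\pi h)^{-1}e^{-|z-z'|^2/2h}.
\end{equation}
So $P$ is a compact perturbation of $\tilde P=\Op(\tilde q)\ge E'+c$, and $\dim\cE<\infty$. Take open sets $\Omega_0\Subset\Omega_1\Subset\Omega_2\Subset\Omega$ and put $\omega=\Omega_2\setminus\Omega_0$.

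\emph{Step 1: decay in $\omega$.} The spectrum of $P|_\cE$ lies in a fixed interval $[\zeta_0-R,\zeta_0+R]$ with $\zeta_0+R=E'$. For $z\in\omega$ and complex $\zeta$ with $|\zeta-\zeta_0|\le R+c$, we have $|q_0(z)-\zeta|\ge c$. We solve $(\tau(q)-\zeta)v=e_0$ by
\[
v_0=(q_0-\zeta)^{-1}e_0,\qquad v_m=-(q_0-\zeta)^{-1}\sum_{i=1}^m\tau_iv_{m-i}.
\]
By \eqref{e:taui} and induction, $v_m\in V^0_m$ and $v$ is admissible, uniformly in $\zeta$. Since $W[e_0]f=f$, Lemma~\ref{l:real} gives
\[
\mathbf 1_\omega=\mathbf 1_\omega W[v^\nu](P-\zeta)+Z(\zeta)\quad\text{on }\cF,
\]
where $Z(\zeta)$ is holomorphic in $\zeta$ and uniformly negligible. Write $Z(\zeta)=\sum_kZ_k(\zeta-\zeta_0)^k$, so that $\|Z_k\|\le(C\theta)^\nu(R+c)^{-k}$. If $f\in\cE$ and $Pf=\mu f$, then $\mathbf 1_\omega f=Z(\mu)f$. By linearity,
\[
\mathbf 1_\omega|_\cE=\sum_kZ_k(P-\zeta_0)^k|_\cE\equiv0 .
\]

\emph{Step 2: decay outside $\Omega_1$.} Let $\kappa=\mathbf 1_{\RR^2\setminus\Omega_1}$. The kernel of $[\Pi,\kappa]\mathbf 1_{\RR^2\setminus\omega}$ vanishes within a fixed distance of the diagonal. By \eqref{e:kernel} and Schur's test, this operator is negligible. Together with Step 1, this gives $[\Pi,\kappa]\equiv0$ and $[\Pi,\kappa]q^\nu\equiv0$ on $\cE$. Therefore $X=\Pi\kappa|_\cE$ satisfies, on $\cE$,
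\[
X\equiv\kappa,\qquad\tilde PX\equiv\Pi\tilde q\kappa=\Pi\kappa q^\nu\equiv XP .
\]
Since $\tilde P\ge E'+c$ and $P|_\cE\le E'$, we conclude that
\[
X=\int_0^\infty e^{-t\tilde P}(\tilde PX-XP)e^{tP}\,dt\equiv0 .\qedhere
\]
\end{proof}

\section{Effective Hamiltonians and quasimodes}\label{s:quasi}

In this section we prove Theorem~\ref{t:main}. Choose $E<E''<E'<E_1$, with $E'$ so close to $E$ that $(2n_0+3)b_0>E'$ and $K_{E'}$ is a compact subset of $\Omega\cap U$. We may assume that $U$ is open. Choose open sets
\[
K_{E'}\subset\Omega_0\Subset\Omega_1\Subset\Omega\cap U
\]
and $\chi\in C_c^\infty(\Omega;[0,1])$ with $\chi=1$ on $\Omega_1$. Let $P_n=\Op(p_n^N)$, and let $\cE_n$ be its spectral subspace associated with $(-\infty,E']$. Proposition~\ref{p:decay} applies to $P_n$.

\subsection{The direct statement}
For each $n\le n_0$, let $w,p$ be given by Proposition~\ref{p:formal}, and put
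\[
v=Gw,\qquad W_n=W[\chi v^\nu].
\]
The operator $W_n$ maps $\cF$ into $C_c^\infty(\Omega)$, which is contained in the domain of $T$.

\begin{prop}\label{p:inter}
In operator norm on $\cF$,
\begin{gather}
W_n=W[\chi\psi_n]+\cO(\theta),\qquad TW_n-W_nP_n=\cO(\theta),\label{e:rough}\\
W_n^*W_{n'}=\delta_{nn'}\Op(\chi^2)+\cO(\theta).\label{e:gram}
\end{gather}
On $\cE_n$ we have
\begin{equation}\label{e:fine}
TW_n\equiv W_nP_n,\qquad\mathbf 1_{M\setminus\Omega_1}W_n\equiv0 .
\end{equation}
\end{prop}

\begin{proof}
We have $v_m=\sum_{m'+k+l=m}(-1)^{k+l}\ba^k\ba^{*l}w_{m',(k,l)}$. By Proposition~\ref{p:formal} and \eqref{e:ladder}, for $m<\nu$ and $|\alpha|\le2$,
\[
\partial^\alpha v_m(z)\in V_{n+4m+3|\alpha|}(z),\qquad\|\partial^\alpha v_m\|\le C(C\Lambda)^{m+|\alpha|}\nu^{m/2}.
\]
Hence $\chi v$ and $u=[\widetilde T,\chi]v$ are admissible. Moreover $u_0=0$, and $u=0$ on $\Omega_1$. The same bounds show that
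\[
\widetilde T(\chi v^\nu)-(\widetilde T\chi v)^\nu=\e^\nu(T_1\chi v_{\nu-1}+T_2\chi v_{\nu-2})+\e^{\nu+1}T_2\chi v_{\nu-1}
\]
is negligible for $\|\cdot\|_*$. By \eqref{e:cT}, \eqref{e:system} and Lemma~\ref{l:G}, we have $\widetilde Tv=\tau(p)v$, so that $\widetilde T\chi v=\tau(p)\chi v+u$. Now \eqref{e:TW} and Lemma~\ref{l:real} give
\[
TW_n-W_nP_n\equiv W[u^\nu].
\]
In view of \eqref{e:adm}, this proves \eqref{e:rough}.

Next let $v'$ be admissible and $f\in\cE_n$. In the integral \eqref{e:W} defining $W[v'^{\,\nu}]f$, split $f=\mathbf 1_{\Omega_0}f+\mathbf 1_{\RR^2\setminus\Omega_0}f$. The second part is negligible by Proposition~\ref{p:decay}. For $z\notin\Omega_1$, the first part involves only the region $\e|y|\ge c$, where \eqref{e:tail} applies. Thus $\mathbf 1_{\Omega\setminus\Omega_1}W[v'^{\,\nu}]\equiv0$ on $\cE_n$. Taking $v'=u$ and $v'=\chi v$, we get \eqref{e:fine}.

Finally, for a bounded Lipschitz function $q$, formulas \eqref{e:WOp} and \eqref{e:Wbound} give
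\[
\|S_k\Op(q)-qS_k\|\le C\e(1+k)^{3/2}\operatorname{Lip}(q).
\]
Since $S_k^*S_l=\delta_{kl}$, summation over $k,l$ gives $W[v']^*W[v'']=\Op(v'^*v'')+\cO(\e)$ for fixed $v',v''\in C_c^\infty(\Omega;\cS)$. Together with \eqref{e:rough}, this proves \eqref{e:gram}.
\end{proof}

The next lemma is a form of the usual residual bound, compare \cite[Chapter 11]{Pa}.

\begin{lemma}\label{l:abstract}
Let $A$ be self-adjoint and semibounded, and let $P$ be self-adjoint in a finite dimensional space $\cE$. Let $W:\cE\to D(A)$ satisfy $\|W^*W-1\|\le\frac12$ and $\|AW-WP\|\le\delta$. Then the isometry $\widetilde W=W(W^*W)^{-1/2}$ satisfies $\|A\widetilde W-\widetilde WP\|\le C\delta$, with an absolute constant $C$. In particular, $\lambda_j(A)\le\lambda_j(P)+C\delta$ for $j<\dim\cE$.
\end{lemma}

\begin{proof}
Put $\Gamma=W^*W$ and $R=AW-WP$. Since $W^*AW$ is self-adjoint, $[\Gamma,P]=R^*W-W^*R$. Hence $\|[(\Gamma-1)^k,P]\|\le Ck2^{-k}\delta$, and the binomial series gives $\|[\Gamma^{-1/2},P]\|\le C\delta$. This proves the first assertion. The second follows from the min-max principle.
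\end{proof}

Put $\cE=\bigoplus_n\cE_n$, $P=\bigoplus_nP_n|_{\cE_n}$ and $W(f_n)_n=\sum_nW_nf_n$. By \eqref{e:gram} and Proposition~\ref{p:decay}, $W^*W=1+\cO(\theta)$. So Lemma~\ref{l:abstract} and \eqref{e:fine} provide an isometry $\widetilde W$, with the same range as $W$, such that $T\widetilde W\equiv\widetilde WP$. Let $\pi=\widetilde W\widetilde W^*$ and
\[
T'=\widetilde WP\widetilde W^*+(1-\pi)T(1-\pi).
\]
This operator is self-adjoint on $D(T)$ and commutes with $\pi$, and
\begin{equation}\label{e:TT}
T'\equiv T .
\end{equation}

\subsection{The converse statement}
We now show that the quasimodes account for the whole spectrum below $E''$.

\begin{prop}\label{p:converse}
If $\theta_0$ is small enough, the restriction of $T'$ to $\ker\pi$ has no spectrum in $(-\infty,E'']$.
\end{prop}

\begin{proof}
This restriction is non-negative. If it has a spectral point $\lambda\in[0,E'']$, then by \eqref{e:TT} there is $u\in D(T)\cap\ker\pi$ with
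\[
\|u\|=1,\qquad\|(T-\lambda)u\|\le C\theta .
\]
Taking adjoints in \eqref{e:rough}, we get $(P_n-\lambda)W_n^*u=\cO(\theta)$. But $W_n^*u$ is orthogonal to $\cE_n$, and $P_n-\lambda\ge E'-E''$ on $\cE_n^\perp$. Hence $W_n^*u=\cO(\theta)$ for all $n\le n_0$.

Fix $k\in\NN$. On the orthogonal complement of $V_{n_0}(z)$ we have $T_0(z)-\lambda\ge E'-E''$. So we can write
\[
\chi^2e_k=(T_0-\lambda)v'+\sum_{n\le n_0}q_n\,\chi\psi_n,\qquad q_n=\chi\,\psi_n^*e_k,
\]
with $v'\in C_c^\infty(\Omega;\cS)$ bounded uniformly in $\lambda$. By \eqref{e:WOp}, \eqref{e:TW} and \eqref{e:rough},
\[
\chi^2S_k=(T-\lambda)W[v']+\sum_{n\le n_0}W_n\Op(q_n)+\cO_k(\theta).
\]
Applying the adjoint of this identity to $u$, we obtain $\|S_k^*\chi^2u\|\le C_k\theta$.

Since $(Tu,u)\le C$, formula \eqref{e:T} gives $\sum_kk\|S_k^*\chi^2u\|^2=\|a\chi^2u\|^2\le C$. Therefore, for every $L\ge1$,
\[
\|\chi^2u\|^2=\sum_k\|S_k^*\chi^2u\|^2\le C_L\theta^2+C/L .
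\]
On the other hand, $\chi=1$ on $K_{E'}$, so \eqref{e:lower} gives $\|\chi^2u\|^2\ge1-(E''+C\theta)/E'$. Choosing first $L$ large and then $\theta_0$ small, we reach a contradiction.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{t:main}]
By Proposition~\ref{p:converse},
\[
\min(\lambda_j(T'),E'')=\min(\mu_j^N,E'')\quad\text{for all }j.
\]
By \eqref{e:TT}, $|\lambda_j(T)-\lambda_j(T')|\le(C\theta)^\nu$, and this is less than $E''-E$ when $\theta_0$ is small. Since $\theta^2=2hN\Lambda_{2N+1}^2$, we obtain \eqref{e:main}.

Let $Tu=\lambda u$ with $\|u\|=1$ and $\lambda\le E$. Then $(T'-\lambda)(1-\pi)u\equiv0$, so $(1-\pi)u\equiv0$ by Proposition~\ref{p:converse}. We have $\pi u=Wf$ with $f\in\cE$ and $\|f\|\le2$. Thus \eqref{e:loc} follows from \eqref{e:fine}.
\end{proof}

\section{The Bohr--Sommerfeld rule}\label{s:BS}

We now make the assumptions of Theorem~\ref{t:BS} and use the chart of Lemma~\ref{l:action}. We take $\Omega=\{|z|^2<I_1\}$ and fix $E'$ and $I_0$ with $E<E'<\Phi(I_0)<\Phi(I_1)$. The sequence $\Lambda_k$ is bounded.

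\subsection{A radial normal form}\label{s:radial}
In this subsection all symbols are scalar series in integer powers of $h$. Since $m!\le d^m\le e^dm!$ for $m\le d$, a symbol is controlled if and only if $|q_{m,\alpha}|\le C^{m+|\alpha|+1}m!^{1/2}$. In particular, if $q$ is controlled and $q_0=0$, then $q/h$ is controlled. Put
\[
\|q\|_\rho=\sup_{z\in\Omega,\ \nu\ge1}\|q\|_{z,\nu,\rho}.
\]
By Lemma~\ref{l:norm}, the symbols with $\|q\|_\rho<\infty$ form a Banach algebra for both products. A symbol is controlled exactly when this norm is finite for small $\rho$. In that case $q$ and $q_0$ differ from the constant $q_0(z)$ by $\cO(\rho)$ in the norm \eqref{e:norm}. Hence, for small $\rho$,
\begin{equation}\label{e:near}
\|q\star\gamma-q_0\gamma\|_\rho+\|\gamma\star q-q_0\gamma\|_\rho\le C\rho\|\gamma\|_\rho .
\end{equation}
If moreover $\inf|q_0|>0$, we may take $\gamma=1/q_0$, and a Neumann series shows that $q$ has a controlled inverse for $\star$.

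Rotations are isometric automorphisms of these algebras. Let $\langle q\rangle$ be the average of $q$ over rotations, and let $\mathcal D=z\partial-\bar z\bar\partial$. On symbols with zero average, $\mathcal D$ has the inverse
\[
\mathcal D^{-1}\gamma(z)=\frac i{2\pi}\int_0^{2\pi}t\,\gamma(e^{it}z)\,dt,
\]
whose norm is at most $\pi$. It follows directly from the definition of $\star$ that radial symbols commute, and that $[\,|z|^2,\gamma]_\star=h\mathcal D\gamma$.

\begin{prop}\label{p:radial}
Let $p$ be the symbol of Proposition~\ref{p:formal}, so that $p_0=\Psi(|z|^2)$ with $\Psi=(2n+1)\Phi$. There are controlled symbols $\beta$ and $F$ such that $|\beta_0|=1$, $F$ is real and radial, $F_0=p_0$, and
\begin{equation}\label{e:radial}
p\star\beta=\beta\star F .
\end{equation}
\end{prop}

\begin{proof}
Take a contour around $[0,I_1]$ in the domain of holomorphy of $\Psi$. For $\zeta$ on this contour, the $\star$ inverse $R_\zeta$ of $\zeta-|z|^2$ is radial and uniformly controlled. Put
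\[
\Psi_\star=\frac1{2\pi i}\oint\Psi(\zeta)R_\zeta\,d\zeta,\qquad\mathcal L\gamma=\frac1{2\pi i}\oint\Psi(\zeta)\,R_\zeta\star\gamma\star R_\zeta\,d\zeta .
\]
The symbol $\Psi_\star$ is radial, with leading term $p_0$. Write $\Psi'$ for $\Psi'(|z|^2)$. The resolvent identity and \eqref{e:near} give
\begin{equation}\label{e:L}
[\Psi_\star,\gamma]_\star=h\mathcal L\mathcal D\gamma,\qquad\|\mathcal L\gamma-\Psi'\gamma\|_\rho\le C\rho\|\gamma\|_\rho .
\end{equation}

Write $p=\Psi_\star+h\tilde r$. The function $\tilde r_0-\langle\tilde r_0\rangle$ is real, so
\[
\beta_0=\exp\big(-\mathcal D^{-1}(\tilde r_0-\langle\tilde r_0\rangle)/\Psi'\big)
\]
has modulus one. Conjugating $p$ by $\beta_0$, we get $p\star\beta_0=\beta_0\star(\Psi_\star+hr)$ with $r$ controlled. The leading term
\[
r_0=\tilde r_0+\Psi'\,\mathcal D\beta_0/\beta_0=\langle\tilde r_0\rangle
\]
is radial.

We look for $\beta=\beta_0\star(1+\beta')$ and $F=\Psi_\star+h(r_0+\xi)$, where $\beta'=\mathcal D^{-1}\gamma$, $\langle\gamma\rangle=0$, $\xi$ is radial, and $\gamma_0=\xi_0=0$. Then \eqref{e:radial} becomes
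\[
\Psi'\gamma-\xi=(\Psi'-\mathcal L)\gamma-(r-r_0)-(r\star\beta'-\beta'\star r_0)+\beta'\star\xi .
\]
The linear equation $\Psi'\gamma-\xi=\eta$ has the unique solution $\xi=-\langle\eta\rangle$, $\gamma=(\eta-\langle\eta\rangle)/\Psi'$, whose norm is at most $C\|\eta\|_\rho$ uniformly for small $\rho$. By \eqref{e:near} and \eqref{e:L}, the right hand side is the sum of a constant term of norm $\cO(\rho)$, a linear map of norm $\cO(\rho)$ and a bounded bilinear term. It has no term of order $h^0$. For small $\rho$, the contraction principle gives a solution in a ball of radius $\cO(\rho)$.

It remains to see that $F$ is real. Equation \eqref{e:radial} and its conjugate give $(\bar\beta\star\beta)\star F=\bar F\star(\bar\beta\star\beta)$. Average this identity over rotations. Since $\langle\bar\beta\star\beta\rangle$ is radial and invertible, $F=\bar F$.
\end{proof}

\subsection{Proof of Theorem~\ref{t:BS}}\label{s:BSproof}
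Fix $n\le n_0$. Outside $\Omega$, extend $\beta^\nu$ by zero, and $p^\nu$ and $F^\nu$ by the constant $E_1=E_2=(2n_0+1)\Phi(I_1)+1$. Put
\[
P=\Op(p^\nu),\qquad P'=\Op(F^\nu),\qquad B=\Op(\beta^\nu),
\]
and take open sets $K_{E'}\subset\Omega_0\Subset\Omega_1\Subset\Omega$. In this subsection, a negligible quantity is one bounded by $(ChN)^N$.

\emph{Step 1: comparison of $P$ and $P'$.} We apply Lemma~\ref{l:real} twice, and then Lemma~\ref{l:G} with $Ge_0=e_0$. This gives
\[
\mathbf 1_{\Omega_1}PB\equiv\mathbf 1_{\Omega_1}W\big[(\tau(\beta)\tau(p)e_0)^\nu\big]=\mathbf 1_{\Omega_1}W\big[(G(e_0\star p\star\beta))^\nu\big].
\]
The same computation applies to $BP'$, with $\beta\star F$ in place of $p\star\beta$. By \eqref{e:radial}, $\mathbf 1_{\Omega_1}(PB-BP')\equiv0$. Lemma~\ref{l:real} and \eqref{e:adm} also give $\mathbf 1_{\Omega_1}B=\mathbf 1_{\Omega_1}\beta_0+\cO(\theta)$.

Let $\cE'$ be the spectral subspace of $P'$ associated with $(-\infty,E']$. By \eqref{e:kernel}, the kernels of $B\Pi$, $PB\Pi$ and $BP'\Pi$ are $\cO(h^{-1}e^{-c|z-z'|^2/h})$. By Proposition~\ref{p:decay}, these three operators are therefore negligible from $\cE'$ to $L^2(\RR^2\setminus\Omega_1)$. Thus, on $\cE'$, we have $PB\equiv BP'$ and $\|Bf\|=(1+\cO(\theta))\|f\|$. By Lemma~\ref{l:abstract},
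\[
\lambda_m(P)\le\lambda_m(P')+(ChN)^N\quad\text{if }\lambda_m(P')\le E' .
\]
Since $F\star\bar\beta=\bar\beta\star p$, the roles of $P$ and $P'$ can be exchanged. Hence, uniformly in $m$,
\begin{equation}\label{e:PP}
\min(\lambda_m(P),E')\equiv\min(\lambda_m(P'),E').
\end{equation}

\emph{Step 2: the eigenvalues of $P'$.} Write $F=\sum_kh^k\varphi_k(|z|^2)$. The functions $\varphi_k$ are holomorphic in a fixed neighborhood of $[0,I_1]$, and $|\varphi_k|\le C^{k+1}k!$ there. Near $0$ this follows from the Taylor series of the coefficients of $F$, and elsewhere from their restrictions to the real axis. We also write $F^\nu=\varphi(|z|^2)$. For small $hN$, the function $\varphi$ is non-decreasing on $[0,\infty)$. The operator $P'$ is diagonal in the basis $z^me^{-|z|^2/2h}$, with eigenvalues
\begin{equation}\label{e:gamma}
\frac1{m!}\int_0^\infty\varphi(ht)\,t^me^{-t}\,dt .
\end{equation}
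An integration by parts shows that they are non-decreasing in $m$. So \eqref{e:gamma} equals $\lambda_m(P')$.

Let $I=h(m+\frac12)\le I_0$, and let $M_l$ be the $l$-th moment of $ht-I$ for the probability measure $t^me^{-t}dt/m!$. With $\eta(u)=-u^{-1}\log(1-u)-1$, we have
\[
\sum_lM_l\frac{s^l}{l!}=e^{-sI}(1-sh)^{-m-1}=e^{sI\eta(sh)}(1-sh)^{-1/2}=\sum_{0\le r\le i}c_{r,i}(sI)^r(sh)^i .
\]
The $c_{r,i}$ are universal constants, and $r\le i$ because $\eta(0)=0$. Since $|\eta|\le1$ for $|u|=\frac12$, Cauchy's inequalities give $|c_{r,i}|\le2^{i+1}/r!$. It follows that
\begin{equation}\label{e:cri}
(r+i)!\,|c_{r,i}|\le2\cdot8^i\,i!\,,\qquad M_{2l}\le(ChN)^l\quad(1\le l\le N).
\end{equation}
Define
\[
f_{n,\ell}(I)=\sum_{k+i=\ell}\ \sum_{r\le i}c_{r,i}\,I^r\varphi_k^{(r+i)}(I).
\]
Then $f_{n,0}=\Psi$. By \eqref{e:cri}, $|f_{n,\ell}|\le C^{\ell+1}\ell!$ in a fixed complex neighborhood of $[0,I_0]$.

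For all $x\ge0$ we have
\[
\Big|\varphi(x)-\sum_{k<N}h^k\sum_{l<2(N-k)}\frac{\varphi_k^{(l)}(I)}{l!}(x-I)^l\Big|\le C^N\sum_{k<N}h^kk!\,(x-I)^{2(N-k)} .
\]
For $x<I_1$ this is Taylor's formula. For $x\ge I_1$ it holds term by term, because $x-I\ge I_1-I_0$. Inserting this estimate in \eqref{e:gamma} and using \eqref{e:cri}, we get
\[
\lambda_m(P')\equiv\sum_{k<N}\ \sum_{\substack{r\le i\\ r+i<2(N-k)}}h^{k+i}c_{r,i}\,I^r\varphi_k^{(r+i)}(I).
\]
All the terms with $k+i<N$ occur in this sum. The other terms have $N\le k+i\le2N$ and are bounded by $C(ChN)^{k+i}$, so their sum is negligible. Hence
\begin{equation}\label{e:BSfinal}
\lambda_m(P')\equiv\sum_{\ell<N}h^\ell f_{n,\ell}\big(h(m+\tfrac12)\big),\qquad h(m+\tfrac12)\le I_0 .
\end{equation}
Since $\Psi(I_0)>E'$, monotonicity gives $\lambda_m(P')>E'$ for the remaining $m$, provided that $hN$ is small.

Rearranging two families in increasing order does not increase the uniform distance between them. So Theorem~\ref{t:BS} follows from \eqref{e:PP}, \eqref{e:BSfinal} and Theorem~\ref{t:main}, the latter being applied with $E'$ in place of $E$. \qed

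\subsection{Proof of Corollary~\ref{c:low}}
Choose $E<3b_0$ so close to $b_0$ that Theorem~\ref{t:BS} applies. Then $n_0=0$. For small $h(N+j)$, the function $\sum_{k<N}h^kf_{0,k}$ is increasing on $[0,I_0]$, and its value at $h(j+\frac12)$ is less than $E$. This value is therefore $\tilde\mu_j$. Expand each $f_{0,k}$ at $0$ with a remainder of order $N-k$. The total error is at most
\[
\sum_{k<N}C^{N+1}h^Nk!\,(j+1)^{N-k}\le\big(C'h(N+j)\big)^N .
\]
This gives \eqref{e:low}, with
\[
\alpha_{j,\ell}=\sum_{k+i=\ell}\frac{f_{0,k}^{(i)}(0)}{i!}\Big(j+\frac12\Big)^i ,
\]
and the bound on $\alpha_{j,\ell}$ follows from Cauchy's inequalities.

For the example, put $t=|x|^2/2$ and let $M$ be the Euclidean disc $\{t<\frac14\}$. Take
\[
b=1+\sum_{k\ge1}\epsilon_kt^k,\qquad\epsilon_1=1,\quad\epsilon_k=\pm1 .
\]
For every choice of signs, $b$ is analytic near $\overline M$ and $db/dt\ge2-(1-t)^{-2}>0$ there. Use the radial gauge and set $t=hu$. On radial functions,
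\[
h^{-1}H^h=-2\partial_u\,u\,\partial_u+\frac u2\Big(1+\sum_{k\ge1}\frac{\epsilon_kh^ku^k}{k+1}\Big)^2 .
\]
For $h=0$ this is the Laguerre operator in $L^2(\RR_+,du)$. Its lowest eigenvalue is $1$, with normalized eigenfunction $e^{-u/2}$. Formal perturbation theory gives an eigenvalue $\sum_\ell\alpha_\ell h^\ell$ and an eigenfunction whose coefficients are polynomials times $e^{-u/2}$. We have $\alpha_0=\alpha_1=1$ and
\[
\alpha_\ell=\epsilon_\ell\int_0^\infty\frac{u^{\ell+1}}{\ell+1}e^{-u}du+Q_\ell=\epsilon_\ell\,\ell!+Q_\ell,
\]
where the real number $Q_\ell$ depends only on $\epsilon_1,\dots,\epsilon_{\ell-1}$. Choose the signs successively so that $\epsilon_\ell Q_\ell\ge0$. Then $|\alpha_\ell|\ge\ell!$ for all $\ell$.

Truncating the formal eigenfunction and cutting it off, we obtain quasimodes of every order. So $H^h$ has an eigenvalue with the expansion $h\sum_\ell\alpha_\ell h^\ell$. By \eqref{e:two-terms}, $\lambda_j(H^h)=h+(j+1)h^2+o(h^2)$. This eigenvalue is therefore $\lambda_0(H^h)$, and $\alpha_{0,\ell}=\alpha_\ell$. \qed

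\section{Concluding remarks}\label{s:concl}

The constant $c$ in the errors $\cO(e^{-c/h})$ is not optimized. For several analytic wells, Theorem~\ref{t:main} bounds the interaction between the wells, but it does not give a tunneling formula such as that of \cite{FGMR}.

Optimality has been proved only for the expansions of Theorem~\ref{t:BS} and Corollary~\ref{c:low}. We do not know whether the exponent $1/(2s-1)$ in Corollary~\ref{c:gevrey} is sharp for $s>1$, and we have not proved a Gevrey version of Theorem~\ref{t:BS}.

Finally, a Darboux chart embeds a neighborhood of $K_E$ in the plane. Sublevel sets of positive genus are thus not covered by Theorem~\ref{t:main}.

\begin{thebibliography}{99}

\bibitem{BFRV} L. Benedetto, C. Fermanian Kammerer, N. Raymond, \'E. Vacelet, \emph{The superadiabatic projectors method applied to the spectral theory of magnetic operators}, arXiv:2501.14388.

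\bibitem{BR} Y. Bonthonneau, N. Raymond, \emph{WKB constructions in bidimensional magnetic wells}, arXiv:1711.04475.

\bibitem{BK} L. Boutet de Monvel, P. Kr\'ee, \emph{Pseudo-differential operators and Gevrey classes}, Ann. Inst. Fourier \textbf{17} (1967).

\bibitem{Ch} L. Charles, \emph{Landau levels on a compact manifold}, Ann. H. Lebesgue \textbf{7} (2024).

\bibitem{De} A. Deleporte, \emph{Toeplitz operators with analytic symbols}, arXiv:1812.07202.

\bibitem{DL} A. Deleporte, Y. Le Floch, \emph{Regular Bohr--Sommerfeld rules for non-self-adjoint Berezin--Toeplitz operators and complex Lagrangian states}, arXiv:2504.00965.

\bibitem{Du} A. Duraffour, \emph{Analytic microlocal Bohr--Sommerfeld expansions}, arXiv:2501.06046.

\bibitem{Fe} B. Fedosov, \emph{A simple geometrical construction of deformation quantization}, J. Differential Geom. \textbf{40} (1994).

\bibitem{FGMR} S. Fournais, Y. Guedes Bonthonneau, L. Morin, N. Raymond, \emph{Tunneling between magnetic wells in two dimensions}, arXiv:2502.17290.

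\bibitem{GRV} Y. Guedes Bonthonneau, N. Raymond, S. V\~u Ng\d{o}c, \emph{Exponential localization in 2D pure magnetic wells}, arXiv:1910.09261.

\bibitem{HK1} B. Helffer, Yu. A. Kordyukov, \emph{Semiclassical spectral asymptotics for a two-dimensional magnetic Schr\"odinger operator: the case of discrete wells}, Contemp. Math. \textbf{535} (2011).

\bibitem{HK} B. Helffer, Yu. A. Kordyukov, \emph{Accurate semiclassical spectral asymptotics for a two-dimensional magnetic Schr\"odinger operator}, Ann. Henri Poincar\'e \textbf{16} (2015).

\bibitem{HM} B. Helffer, A. Morame, \emph{Magnetic bottles in connection with superconductivity}, J. Funct. Anal. \textbf{185} (2001).

\bibitem{HS} B. Helffer, J. Sj\"ostrand, \emph{Semi-classical analysis for Harper's equation III}, M\'em. Soc. Math. France \textbf{39} (1989).

\bibitem{HZ} M. Hitrik, M. Zworski, \emph{Overdamped QNM for Schwarzschild black holes}, preprint (2024).

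\bibitem{Ko} H. Komatsu, \emph{Ultradifferentiability of solutions of ordinary differential equations}, Proc. Japan Acad. Ser. A \textbf{56} (1980).

\bibitem{Mo} L. Morin, \emph{A semiclassical Birkhoff normal form for symplectic magnetic wells}, arXiv:1907.03493.

\bibitem{Ne} G. Nenciu, \emph{Linear adiabatic theory. Exponential estimates}, Comm. Math. Phys. \textbf{152} (1993).

\bibitem{PST} G. Panati, H. Spohn, S. Teufel, \emph{Space-adiabatic perturbation theory}, arXiv:math-ph/0201055.

\bibitem{Pa} B. N. Parlett, \emph{The Symmetric Eigenvalue Problem}, SIAM, 1998.

\bibitem{RV} N. Raymond, S. V\~u Ng\d{o}c, \emph{Geometry and spectrum in 2D magnetic wells}, Ann. Inst. Fourier \textbf{65} (2015), 137--169.

\bibitem{Re} N. R\'eguer, \emph{Eigenvalues of non self-adjoint Toeplitz operators near an elliptic critical value with analytic regularity}, arXiv:2603.15090.

\bibitem{Ve} J. Vey, \emph{Sur le lemme de Morse}, Invent. Math. \textbf{40} (1977).

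\end{thebibliography}
\end{document}
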